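# Multiplicities and birational sheets

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Throughout, $G$ is a connected reductive group over $\mathbf C$ with Lie algebra $\mathfrak g$. For a closed subgroup $K$ and a finite dimensional $G$-module $V$, put $m_{G/K}(V)=\dim V^K$. To know the function $m_{G/K}$ is to know $\mathbf C[G/K]$ as a $G$-module.

Borho and Kraft [BK79] studied $m_O$ as an adjoint orbit $O$ moves in a sheet; it need not stay constant. Losev [Lo22, §4] divided $\mathfrak g$ into finitely many *birational sheets* (see 1.2) and showed that $m_O$ is constant on each. He conjectured that $m_O$ determines the birational sheet. Ambrosio and Costantini [AC21] proved this for spherical orbits, and I know of no stronger result. We prove the conjecture in general.

**Theorem 0.2.** *Two adjoint orbits in $\mathfrak g$ have isomorphic coordinate rings, as $G$-modules, if and only if they lie in the same birational sheet.*

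For almost simple $G$ the proof also covers all equivariant covers of adjoint orbits (2.3).

**0.3.** Ambrosio [A20] defined birational sheets in the group (see 4.1). By [AC21], the analogue of 0.2 holds, up to central translation, for spherical conjugacy classes. For arbitrary classes the answer depends on the type.

**Theorem 0.4.** *For $G$ almost simple and simply connected, the following are equivalent.*

*(i) Any two conjugacy classes with isomorphic coordinate rings lie in the same birational sheet, after one of them is multiplied by a suitable element of the centre.*

*(ii) $G$ has type $A_n$, $B_2$, $B_3$, $C_3$, $C_4$, $D_4$, $D_5$, $E_6$ or $G_2$.*

**0.5.** In §§3 and 4 we draw on Lusztig's treatment of strata in [L23]. There an element $x$ of a Levi subgroup $L$ is multiplied by a generic element of the centre of $L$, so that its connected centralizer falls inside $L$. The Weyl group representation $\rho_x$ labelling the stratum then changes by truncated induction. Questions are thereby reduced to rigid data and to unipotent classes, possibly in another characteristic.

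We apply this idea to a finer invariant, a Laurent polynomial $f_x$ which encodes the multiplicities on the class of $x$ (1.4). It obeys the same rule as $\rho_x$, with averaging in place of truncated induction. Moreover, its lowest Taylor term $\operatorname{in}(f_x)$ recovers $\rho_x$.

**Theorem 0.6.** *Assume that the derived group of $G$ is simply connected. Then $x,x'\in G$ lie in the same stratum if and only if $\operatorname{in}(f_x)$ and $\operatorname{in}(f_{x'})$ are proportional. In particular, the coordinate ring of a class, as a $G$-module, determines its stratum.*

Birational induction (1.2) turns 0.2 into a question on covers of nilpotent orbits, which is answered in §2. Theorem 0.6 is proved in §3, using characteristics $2$ and $3$. In §4, generic translation reduces the negative half of 0.4 to four groups.

The results in §1 and 2.1 are known; they are due to McGovern, Namikawa, Losev, Mason-Brown, Matvieievskyi, Vogan and Bezrukavnikov, among others. The method of 3.2 goes back to Joseph, Hotta and [BBM89]. For reductive $K$, the function $m_{G/K}$ is the dimension datum of [LP90], and the polynomial notation in 4.4 is that of An, Yu and Yu [AYY13].

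**0.7. Notation.** We fix a maximal torus $T$, with character group $X$, roots $R$ and Weyl group $W$. We write $Z_G$ for the centre, $Z_G(x)$ for a centralizer, and a superscript $0$ for an identity component. Levi subgroups are those of parabolic subgroups. Unipotent classes are identified with nilpotent orbits by the exponential map. We put
$$b(x)=\tfrac12(\dim Z_G(x)-\dim T),\qquad \operatorname{Av}=\operatorname{Av}_W=|W|^{-1}\sum_{w\in W}w,$$
and $\Pi(\Delta)=\prod_{\alpha\in\Delta}(1-e^\alpha)\in\mathbf Q[X]$ for $\Delta\subset R$.

## 1. Induction

**1.1.** For $f=\sum a_\lambda e^\lambda\in\mathbf Q[X]$ put $\langle f,V\rangle=\sum a_\lambda\dim V_\lambda$, where $V_\lambda$ is the weight space. We have $\langle f,V\rangle=\langle \operatorname{Av}f,V\rangle$. Since characters span $\mathbf Q[X]^W$, an invariant $f$ is determined by the numbers $\langle f,V\rangle$.

Let $R'\subset R$ be a root subsystem with positive roots $R'^+$ and Weyl group $W'$. Let $\lambda$ be dominant for $R'$, with Weyl character $\chi_\lambda$. Weyl's formula gives
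$$\operatorname{Av}_{W'}\big(\Pi(R'^+)e^\lambda\big)=|W'|^{-1}\Pi(R')\chi_\lambda=\operatorname{Av}_{W'}\big(\Pi(R'^+)\chi_\lambda\big).\tag{a}$$

**1.2.** A *nilpotent cover* for $G$ is a space $D=G/K$, where $Z^0_G(e)\subset K\subset Z_G(e)$ with $e\in\mathfrak g$ nilpotent, together with its map to the orbit of $e$. The variety $\bar D=\operatorname{Spec}\mathbf C[D]$ is normal and finite over the closure of that orbit.

Let $P$ be a parabolic subgroup with Levi subgroup $L$, and write $\mathfrak p=\mathfrak l\oplus\mathfrak u$. For a nilpotent cover $D$ for $L$, consider the proper map
$$\mu:Y=G\times^P(\bar D\times_{\mathfrak l}\mathfrak p)\to\mathfrak g.$$
Its image is the closure of the induced orbit $O$, and $\mu^{-1}(O)$ is a nilpotent cover $\operatorname{Bind}_L^GD$, independent of $P$. A cover is *birationally rigid* if it does not arise in this way with $L\ne G$. We use the following theorem from [LMM, Ch. 2]; see also [MM23, §3] and, for orbits, [Lo22, §4].

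(a) *Every nilpotent cover for $G$ is isomorphic to $\operatorname{Bind}_L^GD$ with $D$ birationally rigid. The pair $(L,D)$ is unique up to conjugacy.*

Now let $x\in\mathfrak g$ have semisimple part $x_s$, and let $Z_G^0(x)\subset K\subset Z_G(x)$. We call $G/K$ a cover of the orbit of $x$. The group $Z_G(x_s)$ is a Levi subgroup and $Z_G(x_s)/K$ is a nilpotent cover for it. By (a) we obtain a pair $(L,D)$, whose $G$-conjugacy class we call the *type* of $G/K$.

If $K=Z_G(x)$, then $D$ is an orbit, since the degree of $D$ divides that of any cover induced from it. Losev's birational sheets are the unions of all adjoint orbits of a given type.

**Lemma 1.3.** *In the setting of 1.2 we have $m_{\operatorname{Bind}_L^GD}(V)=m_D(V|_L)$.*

We recall the argument. By [Br98, §6], $\bar D$ has rational Gorenstein singularities, and its canonical sheaf is trivialized by the invariant volume form. Hence $Y$ has rational singularities and trivial canonical sheaf. The Grauert–Riemenschneider theorem gives $H^i(Y,\mathcal O)=0$ for $i>0$.

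The spectrum of $H^0(Y,\mathcal O)$ is normal and finite over $\bar O$, and $\bar O-O$ has codimension $\ge2$. So $H^0(Y,\mathcal O)=\mathbf C[\operatorname{Bind}_L^GD]$. The left side of the formula is therefore
$$\sum_i(-1)^i\dim\big(V\otimes H^i(Y,\mathcal O)\big)^G=\sum_i(-1)^i\dim\big(V\otimes\Lambda^i\mathfrak u^*\otimes S(\mathfrak u^*)\otimes\mathbf C[D]\big)^L,$$
where we have computed the cohomology of $P$ by means of $\mathfrak u$-cohomology. These spaces are finite dimensional, because $Z_L^0$ acts trivially on $\mathbf C[D]$ and its weights on $\mathfrak u^*$ lie in an open half space. By the Koszul identity the sum equals $\dim(V\otimes\mathbf C[D])^L=m_D(V|_L)$, as required.

**1.4.** Assume that the derived group of $G$ is simply connected, so that semisimple elements have connected centralizers. Let $C$ be the class of $x=x_sx_u$. Let $h$ be the neutral element of an $\mathfrak{sl}_2$-triple for $\log x_u$ in the Lie algebra of $Z_G(x_s)$. After conjugation, $x_s\in T$ and $h\in\operatorname{Lie}T$. Put
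$$R_i=\{\alpha\in R;\ \alpha(x_s)=1,\ \alpha(h)=i\},\qquad f_x=f_x^G=\operatorname{Av}\Pi(R_0^+\cup R_1),$$
where $R_0^+$ is a positive system in $R_0$. McGovern's formula [Mc89, §3], applied to the class of $x_u$ in $Z_G(x_s)$, states that
$$m_C(V)=\langle f_x,V\rangle.\tag{a}$$
Thus $f_x$ and $m_C$ determine each other.

Let $L$ be a Levi subgroup containing $T$ and $x$. As in [L23, 1.3], choose $z\in Z_L^0$ so that $\alpha(x_sz)\ne1$ for all roots $\alpha$ outside $L$; this holds on a dense open set. Then
$$Z_G(x_sz)=Z_L(x_s),\qquad f^G_{xz}=\operatorname{Av}_Wf^L_x.\tag{b}$$

## 2. Adjoint orbits

**2.1.** In 2.1–2.3 the group $G$ is almost simple. Let $\mathbf K$ be the Grothendieck group of $G$-equivariant coherent sheaves on the nilpotent cone. The numbers $m_{\mathcal F}(V)=\dim(V\otimes\Gamma(\mathcal F))^G$ are additive in $\mathcal F$, so they are defined on $\mathbf K$. Bezrukavnikov [Be03] provides two bases of $\mathbf K$.

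(i) The first consists of the direct images $A_\lambda$ of dominant line bundles on the Springer resolution. They satisfy $m_{A_\lambda}(V)=\langle e^{-\lambda},V\rangle$.

(ii) The second consists of complexes $IC_{O,\tau}$, where $O$ is the orbit of a nilpotent element $e$ and $\tau$ is an irreducible representation of $Z_G(e)$. The complex $IC_{O,\tau}$ is supported on $\bar O$, and on $O$ it is a shift of the vector bundle defined by $\tau$.

By (i) and 1.1, an element of $\mathbf K$ is determined by its multiplicities. This is a theorem of Vogan; see [AV21].

Let $\mathcal F$ be an equivariant coherent sheaf on $\bar O$ with fibre $\sigma\neq0$ at $e$. By dévissage and induction on $\dim O$, its class is $\sum_\tau\pm[\sigma:\tau]\,IC_{O,\tau}$ plus a combination of the $IC_{O',\tau'}$ with $O'\subset\bar O-O$. The signs depend only on $O$. So $m_{\mathcal F}$ determines $O$ and the composition factors of $\sigma$. Taking for $\mathcal F$ the direct image of $\mathcal O_{\bar D}$, we obtain:

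(a) *For a nilpotent cover $D=G/K$ of the orbit of $e$, the function $m_D$ determines that orbit and the permutation representation of $A(e)=Z_G(e)/Z^0_G(e)$ on $Z_G(e)/K$.*

In a general finite group, a permutation representation does not determine the stabilizer up to conjugacy (Gassmann). In $A(e)$ it does.

**Lemma 2.2.** *If $H,H'$ are subgroups of $A=A(e)$ with $\mathbf C[A/H]\cong\mathbf C[A/H']$, then $H,H'$ are conjugate.*

The hypothesis means that $|H\cap c|=|H'\cap c|$ for every conjugacy class $c$ of $A$. The conclusion is then clear if $H$ is normal, cyclic or a Sylow subgroup. By [CM93, 6.1, 8.4], one of the following holds:

1. $A$ is abelian, $S_3$ or $S_3\times\mathbf Z/2$;
2. $A$ is $S_4$ or $S_5$;
3. $A$ has a central subgroup $Z$ of order $2$ with $A/Z$ an elementary abelian $2$-group.

In case 1 every subgroup is normal, cyclic or Sylow.

In case 2, the classes of noncyclic subgroups have orders $4,4,6,8,12,24$ in $S_4$ and $4,4,6,6,8,10,12,12,20,24,60,120$ in $S_5$. Of two classes with the same order, exactly one consists of subgroups containing a transposition. This settles case 2.

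In case 3 each conjugacy class lies in a coset of $Z$, so $HZ=H'Z$. Also $H$ and $H'$ have the same intersection $H_0$ with the centre of $A$. If $Z\subset H$, then $H=H'$. Otherwise $H'=\{a\chi(a);a\in H\}$ for a homomorphism $\chi:H/H_0\to Z$. The commutator pairing $A\times H/H_0\to Z$ is bimultiplicative, and its kernel in the $\mathbf F_2$-vector space $H/H_0$ is trivial. Hence there is $g\in A$ with $\chi(a)=gag^{-1}a^{-1}$ for all $a\in H$. Then $H'=gHg^{-1}$, and the lemma follows.

**Theorem 2.3.** *Let $G$ be almost simple and let $G/K$, $G/K'$ be covers of adjoint orbits. Then $m_{G/K}=m_{G/K'}$ if and only if the two covers have the same type.*

Let $G/K$ cover the orbit of $x$ and have type $(L,D)$, where $L\subset M=Z_G(x_s)$. Using 1.3, first for $M$ and then for $G$, we get
$$m_{G/K}(V)=m_{M/K}(V|_M)=m_D(V|_L)=m_{\operatorname{Bind}_L^GD}(V).\tag{a}$$
So the multiplicities depend only on the type.

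Conversely, assume that $m_{G/K}=m_{G/K'}$, and let $(L',D')$ be the type of $G/K'$. By (a), the nilpotent covers $\operatorname{Bind}_L^GD$ and $\operatorname{Bind}_{L'}^GD'$ have the same multiplicities. By 2.1(a) they cover the same orbit and define the same permutation representation of $A(e)$. By 2.2 they are isomorphic. Now 1.2(a) shows that $(L,D)$ and $(L',D')$ are conjugate, which completes the proof.

**2.4.** Let $G$ be arbitrary. Up to a translation by the centre of $\mathfrak g$, an adjoint orbit is a product of orbits in the simple factors. Its type and its coordinate ring are the corresponding products. The multiplicities of one factor are recovered by taking modules $V$ on which the other factors act trivially. Hence Theorem 0.2 follows from 2.3.

## 3. Relation with strata

**3.1.** Let $S=\bigoplus S^i$ be the symmetric algebra of $X\otimes\mathbf Q$. For $f=\sum a_\lambda e^\lambda\neq0$, let $\operatorname{in}(f)\in S$ be the lowest nonzero homogeneous term of the series $\sum a_\lambda\exp(\lambda)$.

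For an irreducible $\mathbf Q[W]$-module $E$, let $b_E$ be the least $b$ such that $E$ occurs in $S^b$. Call $E$ *good* if it occurs there once. We then write $S^{b}=E\oplus E^\perp$ as $W$-modules, with $b=b_E$. Since $E$ is absolutely irreducible and self-dual, there is $q_E\in(S^{2b})^W$ such that
$$\operatorname{Av}(pp')=(p,p')\,q_E\quad(p,p'\in E),\qquad \operatorname{Av}(pp'')=0\quad(p\in E,\ p''\in E^\perp).\tag{a}$$
Here $(\,,)$ is a positive definite invariant form on $E$. An average of squares of nonzero real polynomials is nonzero. So $q_E\ne0$, and it is well defined up to a positive factor.

If $E=j_{W'}^WE'$ is obtained by truncated induction, then $E'\subset E$ inside $S^b$. By (a),

(b) *$\operatorname{Av}_W(q_{E'})$ is a positive multiple of $q_E$.*

We recall from [L15, §2] the following facts, valid in any characteristic. Let $\rho_x$ be the truncated induction to $W$ of the Springer representation attached to $x_u\in Z^0_G(x_s)$ and the trivial local system. The strata are the fibres of $x\mapsto\rho_x$, and distinct unipotent classes lie in distinct strata. Let $\mathcal B$ be the flag variety and $\mathcal B_x$ the fixed point set of $x$. Then:

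(c) *$\rho_x$ is good, and $b=b_{\rho_x}$ equals both $b(x)$ and $\dim\mathcal B_x$. The image of $H_{2b}(\mathcal B_x)$ in $H_{2b}(\mathcal B)$ is a $W$-submodule isomorphic to $\rho_x$.*

**3.2.** In this subsection $G'$ is a group with the root datum of $G$, over an algebraically closed field of any characteristic. Let $B$ be a Borel subgroup with unipotent radical $U$, and let $\pi:\tilde{\mathcal U}=G'\times^BU\to\mathcal U$ be the Springer map to the unipotent variety. We use $G'$-equivariant $l$-adic Borel–Moore homology and ignore Tate twists.

Since $U$ is an affine space, the homology of $\tilde{\mathcal U}$ is freely generated by $[\tilde{\mathcal U}]$ over $S\otimes\mathbf Q_l$. Put $\Phi(p)=\pi_*(p\cap[\tilde{\mathcal U}])$. We claim:

(a) *$\Phi(p)=\Phi(\operatorname{Av}p)$ for all $p$.*

It suffices to check that $\Phi(\alpha p_1)=0$ when $\alpha$ is a simple root and $p_1$ is fixed by its reflection. Let $P\supset B$ be the corresponding minimal parabolic subgroup, with unipotent radical $U_P$. Then $\alpha\cap[\tilde{\mathcal U}]=\pm[G'\times^BU_P]$. On this divisor, $\pi$ factors through a $\mathbf P^1$-bundle over $G'\times^PU_P$, and $p_1$ is pulled back from the base of that bundle. The projection formula gives (a).

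(b) *The classes $[\bar C]$, for the various unipotent classes $C$, are linearly independent.*

The equivariant homology of a single class is, up to an even shift, the cohomology of the classifying space of a centralizer. It therefore vanishes in odd degrees. Let $\mathcal U_d$ be the union of the classes of dimension $\le d$. The long exact sequences show that the homology of $\mathcal U_d$ injects into that of $\mathcal U$. In degree $2d$ it has as basis the $[\bar C]$ with $\dim C=d$. This gives (b).

(c) *If $C$ is the class of a unipotent element $u$ and $E=\rho_u$, then $\Phi(q_E)$ is a nonzero multiple of $[\bar C]$.*

Let $b=b_E$. Let $Y$ be the closure of a component of $\pi^{-1}(C)$ of dimension $\dim C+b$. By 3.1(c) it has codimension $b$ in $\tilde{\mathcal U}$, so $[Y]=p_Y\cap[\tilde{\mathcal U}]$ with $p_Y\in S^b\otimes\mathbf Q_l$. For $p\in S^b$ we have
$$\Phi(pp_Y)=\pi_*(p\cap[Y])=c(p)[\bar C],$$
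where $c(p)$ is the degree of $p$ on the fibre of $Y$ over $u$.

This fibre is a nonzero effective $b$-cycle in $\mathcal B_u$. So $c$ is nonzero on a power of an ample class, while $c$ vanishes on $E^\perp$ by 3.1(c). Choose $p\in E$ with $c(p)\ne0$. By (a) and 3.1(a), the nonzero class $c(p)[\bar C]=\Phi(\operatorname{Av}(pp_Y))$ is a multiple of $\Phi(q_E)$. This establishes (c).

From (b) and (c) we deduce:

(d) *The polynomials $q_{\rho_u}$, for the various unipotent classes of $G'$, are linearly independent.*

**Proposition 3.3.** *The polynomials $q_{\rho_x}$, for the various strata of $G$, are linearly independent.*

For a product of Weyl groups, $q_E$ is a product of polynomials in separate variables. So we may assume that $W$ is irreducible. We use [L15, 1.5, 2.5] and [L23, 2.4]. Outside type $E_8$, all the $\rho_x$ come from unipotent classes in a single characteristic, namely $3$ for $G_2$ and $2$ otherwise. Then 3.2(d) applies.

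In type $E_8$, the $\rho_x$ which do not come from unipotent classes in every characteristic are $1050_{10}$, $840_{14}$, $168_{24}$, $972_{32}$, which occur in characteristic $2$, and $175_{12}$, which occurs in characteristic $3$. The subscript is $b_E$. So those with a given $b_E$ all occur in one characteristic. As $q_E$ has degree $2b_E$, 3.2(d) applies again.

**Proposition 3.4.** *In the setting of 1.4, $\operatorname{in}(f_x)$ is a nonzero multiple of $q_{\rho_x}$. In particular it has degree $2b(x)$.*

By 3.1(b) it is enough to treat a unipotent element of a connected reductive group; we then apply the result in $Z_G(x_s)$. So let $x$ be unipotent, with class $C$, and take $h$ dominant. The Weyl group $W_0$ of $R_0$ preserves $R_1$. By 1.1(a),
$$f_x=|W_0|^{-1}\operatorname{Av}\Pi(R_0\cup R_1).$$
The set $R_0\cup R_1$ has $\dim Z_G(x)-\dim T=2b(x)$ elements; let $p\in S$ be their product. Then $f_x$ has no terms of degree $<2b(x)$, and its term of degree $2b(x)$ is $|W_0|^{-1}\operatorname{Av}p$.

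We use 3.2 with $G'=G$. Let $Q$ be the parabolic subgroup defined by $h$, and let $U_2\subset U$ be the subgroup whose roots are the $\alpha$ with $\alpha(h)\ge2$. The product of the roots in $R_0^+\cup R_1$ is, up to sign, the class of $G\times^BU_2$ in $\tilde{\mathcal U}$. The remaining factor of $p$ has degree $\pm|W_0|$ on the fibre $Q/B$ of $G\times^BU_2\to G\times^QU_2$. Finally, $G\times^QU_2\to\bar C$ is birational. Hence $\Phi(p)=\pm|W_0|[\bar C]$.

By 3.2(a),(c), $\Phi(\operatorname{Av}p)$ is a nonzero multiple of $\Phi(q_{\rho_x})$. On $S^W$ the map $\Phi$ is the cap product with $[\mathcal U]$. This is injective, because $\mathcal U$ is equivariantly contractible and rationally smooth [BM83]. The proposition follows.

Theorem 0.6 results from 3.3, 3.4 and 1.4(a).

## 4. Conjugacy classes

**4.1.** In this section $G$ is almost simple and simply connected. Let $C$ be the class of $x=su$, with $s=x_s$. Applying 1.2(a) to the class of $u$ in $Z_G(s)$ gives a Levi subgroup $M$ of $Z_G(s)$ and a birationally rigid nilpotent orbit $O$ for $M$. The birational sheets of [A20] are the sets of $x$ for which the triple $(M,Z_M^0s,O)$ lies in a given conjugacy class.

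We call the class of $(M,O)$ the *type* of $x$. It is unchanged by central translation. By 1.3,
$$m_C(V)=m_O(V|_M),\qquad b(x)=\tfrac12(\dim M-\dim T-\dim O).\tag{a}$$

If $L$ is the centralizer of $Z_M^0$ in $G$, then $M=Z_L(s)$. By 1.4(b), $M$ is the centralizer of a semisimple element. So, up to conjugacy, its simple roots form a proper subset $J$ of the extended Dynkin diagram. The group $Z_M/Z_GZ_M^0$ is cyclic, and its order $d$ is the greatest common divisor of the marks outside $J$. Moreover, $M$ is a Levi subgroup of $G$ if and only if $d=1$.

**4.2.** Call $x,x'$ a *coincidence* if $f_x=f_{x'}$ and the group $M$ is a Levi subgroup of $G$ for $x$ but not for $x'$. If there is a coincidence, then 0.4(i) fails.

Let $x,x'$ be a coincidence in the derived group of a Levi subgroup $L$ of $G$. For generic $z\in Z_L^0$, the pair $xz,x'z$ is a coincidence in $G$, by 1.4(b). Every type not listed in 0.4(ii) contains $B_4$, $D_6$, $C_5$ or $F_4$ as a Levi type. So to prove (i)$\Rightarrow$(ii), it is enough to find coincidences in these four groups.

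In each case $x'_s$ will have a proper semisimple centralizer, and $x'_u$ will be rigid in it. The rigid orbits used are the minimal orbits of $\mathfrak{so}_5$, $\mathfrak{so}_8$, $\mathfrak{sp}_6$ and the orbit $(2^3,1^2)$ of $\mathfrak{sp}_8$; see [CM93, 7.3]. We write $y_i=e^{\epsilon_i}$ for the standard coordinates on $T$.

**4.3. Types $B_4$ and $D_6$.** Let $\Pi_n$ be the product of the $1-e^\alpha$ over the positive roots of $SO_n$. For a minimal unipotent element $u$ of $\operatorname{Spin}_n$ with $n\ge5$, we claim:
$$f_u=\operatorname{Av}\big((1-y_1^2)\,\Pi_{n-2}(y_2,y_3,\dots)\big).\tag{a}$$
Here $h=(1,1,0,\dots,0)$. Put $\delta=\prod_\nu(1-y_1e^\nu)$, where $\nu$ runs over the weights of $\mathbf C^{n-2}$ in the variables $y_2,y_3,\dots$. Then
$$\Pi(R_0^+\cup R_1)=\Pi_{n-2}(y_2,\dots)\cdot\frac{\delta}{1-y_1y_2}=\Pi_{n-2}(y_2,\dots)\cdot\delta\sum_{k\ge0}y_1^ky_2^k.$$
By 1.1(a), we may replace $y_2^k$ under $\operatorname{Av}$ by the character $\chi_k$ of the harmonic polynomials of degree $k$ on $\mathbf C^{n-2}$. Since $\sum_k y_1^k\chi_k=(1-y_1^2)/\delta$, we obtain (a).

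Let $a,c\ge3$, not both odd. Choose $x_{a,c}\in\operatorname{Spin}_{a+c+2}$ whose semisimple part has centralizer $\mathfrak{so}_{a+2}\times\mathfrak{so}_c$ in $\mathfrak g$, and whose unipotent part is minimal in the first factor. By (a),
$$f_{x_{a,c}}=\operatorname{Av}\big((1-y_1^2)\Pi_a\Pi_c\big),$$
the three factors being in disjoint sets of variables. This is symmetric in $a$ and $c$.

The minimal orbit of $\mathfrak{so}_6=\mathfrak{sl}_4$ is birationally induced from the zero orbit of $\mathfrak{gl}_3$. So the group $M$ for $x_{4,c}$ has Lie algebra $\mathfrak{gl}_3\times\mathfrak{so}_c$ and is a Levi subgroup of $G$. Thus $x_{4,c},x_{c,4}$ is a coincidence for $c=3$ and $c=6$, that is, in $\operatorname{Spin}_9$ and $\operatorname{Spin}_{12}$.

**4.4. Type $C_5$.** Represent $\operatorname{Av}(y_1^{k_1}y_2^{k_2}\cdots)$ by the monomial $t_{|k_1|}t_{|k_2|}\cdots$. Products in disjoint variables then correspond to products of polynomials. The element $y^k(1-y^2)$ is represented by $c_k=t_k-t_{k+2}$.

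Let $\Delta=\prod_{i<j\le3}(1-y_i/y_j)$. Then $y^\lambda\Delta$ is represented by $P_\lambda=\det(t_{|\lambda_i-i+j|})_{i,j\le3}$. Let $\Delta'$ be the product $\Pi(R^+)$ for $Sp_4$. Then $y^\lambda\Delta'$ is represented by $Q_\lambda$, where Weyl's denominator formula gives
$$Q_{00}=c_0(c_0+c_2)-c_1^2,\quad Q_{10}=c_0(c_1+c_3)-c_1c_2,\quad Q_{11}=c_1(c_1+c_3)-c_2(c_0+c_2).$$
In terms of the characters of $Sp_4$, the product of the $1-ye^\nu$ over the weights $\nu$ of $\mathbf C^4$ is
$$\phi(y)=1-y\chi_{10}+y^2(\chi_{11}+1)-y^3\chi_{10}+y^4.$$

Let $x\in Sp_{10}$ be unipotent with Jordan blocks $(3,3,2,1,1)$. Then $h=(2,2,1,0,0)$ and $\Pi(R_0^+\cup R_1)=\Delta\,\phi(y_3)\,\Delta'(y_4,y_5)$. We have $P_{001}=P_{002}=0$, $P_{003}=P_{111}$ and $P_{004}=P_{211}$. By 1.1(a),
$$f_x=(P_{000}+P_{211})Q_{00}-P_{111}Q_{10}.$$

Let $x'_s$ have centralizer $Sp_8\times Sp_2$, and let $x'_u\in Sp_8$ have Jordan blocks $(2^3,1^2)$. Now
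$$\Pi(R_0^+\cup R_1)=\Delta\,(1-y_4^2)(1-y_5^2)\prod_{i\le3}(1-y_iy_4)(1-y_i/y_4).$$
The dual Cauchy identity and 1.1(a) give
$$f_{x'}=c_0(c_0\Sigma_0-c_1\Sigma_1+c_2\Sigma_2-c_3P_{111}),$$
where
$$\Sigma_0=P_{000}+P_{200}+P_{220}+P_{222},\quad \Sigma_1=P_{100}+P_{210}+P_{221},\quad \Sigma_2=P_{110}+P_{211}.$$

Put $a=t_0^2-t_1^2$, $k=t_0^2-2t_1^2+2t_0t_2-t_1t_3$ and $l=2t_1t_2-(t_0+t_2)t_3$. Expanding the determinants, we find
$$\begin{aligned}
&P_{111}=t_1c_0^2-ac_1,\qquad P_{000}+P_{211}=kc_0-ac_2,\\
&\Sigma_0=kc_0+lc_1-(3t_1^2-2t_0t_2-t_2^2)c_2,\\
&\Sigma_1=lc_0+(k-a)c_1+t_1c_0^2-2t_1c_0c_2,\\
&\Sigma_2=(t_1^2-t_2^2)c_0-ac_2.
\end{aligned}$$
On substitution, both $f_x$ and $f_{x'}$ become
$$c_0\big(k(c_0^2-c_1^2)+a(c_1^2-c_2^2)+2(t_0t_2-t_1t_3)c_0c_2-t_1c_0^2c_1-c_3P_{111}\big).$$
Since $x$ is unipotent, its group $M$ is a Levi subgroup of $G$. So $x,x'$ is a coincidence.

**4.5. Type $F_4$.** Take as roots $\pm\epsilon_i\pm\epsilon_j$, $\pm2\epsilon_i$ and $\pm\epsilon_1\pm\epsilon_2\pm\epsilon_3\pm\epsilon_4$. A weight $k_1k_2k_3k_4$ is dominant if $k_1\ge k_2\ge k_3\ge k_4\ge0$ and $k_1\ge k_2+k_3+k_4$. Write $[n]$ for $\operatorname{Av}(e^\mu)$, where $\mu$ is dominant of squared length $2n$. When $\mu$ is not unique we use the labels
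$$\begin{gathered}9:4110,\quad 9':3300,\quad 13:5100,\quad 13':4310,\quad 17:5300,\\ 17':5221,\quad 18:5311,\quad 19:5320,\quad 19':6110,\quad 21:6211.\end{gathered}$$

Let $x$ be unipotent of class $A_2+\tilde A_1$, so that $h=(2,1,1,0)$. Put $\beta=\epsilon_2-\epsilon_3$, $\gamma_1=\epsilon_1-\epsilon_2$, $\gamma_2=\epsilon_3+\epsilon_4$ and $\gamma_3=\epsilon_3-\epsilon_4$. Then $R_0^+$ consists of $\beta$ and the $\gamma_i-\gamma_j$ with $i<j$, and $R_1$ consists of the $\gamma_i$ and the $\gamma_i+\beta$. The dual Cauchy identity and 1.1(a) give $f_x=\sum_{3\ge p\ge q\ge0}F_{pq}$, where
$$F_{pq}=(-1)^{p+q}\operatorname{Av}\Big(e^{\sum_{i\le p}\gamma_i+\sum_{i\le q}\gamma_i}\,(e^{q\beta}-e^{(p+1)\beta})\prod_{i<j}(1-e^{\gamma_i-\gamma_j})\Big).$$
Each $F_{pq}$ has twelve terms. Moving them to the dominant chamber, we get
$$\begin{aligned}
F_{00}&=[0]-[1]-2[2]+2[3]+2[6]-2[7]-[8]+[9],\\
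F_{10}&=-[1]+2[3]-[7]-[9]+[13]+[13']-[15],\\
F_{20}&=[2]-[4]-[5]-[6]+[7]+[9]+[10]+[12]-[13']-[14]-[15]+[17'],\\
F_{30}&=-[3]+2[5]+[7]-3[9]-[9']+[11]+[13]+[13']-[15],\\
F_{11}&=[3]-[4]-[5]+[6]-[9]+[10]+[13]-[14]+[17']-[18]-[19']+[20],\\
F_{21}&=-[3]+[5]+2[7]-[9]-[9']-2[15]+[17]+[17']+[19']-[21],\\
F_{31}&=[3]-[5]-[6]-[7]+[8]+[10]+[11]+[13']-[14]-[15]-[16]+[18],\\
F_{22}&=[4]-[5]-[6]+[7]-[10]+[11]+[14]-[15]+[18]-[19]-[20]+[21],\\
F_{32}&=-[3]+2[5]-[9]-[11]+2[15]-[17'],\\
F_{33}&=[3]-[4]-2[5]+2[6]+[9]+[9']-2[10]-[11]+[12].
\end{aligned}$$

Let $x'_s$ have centralizer of type $C_3+A_1$, where $A_1$ has roots $\pm2\epsilon_4$. Let $x'_u$ be minimal in the factor $C_3$. Then $\Pi(R_0^+\cup R_1)=\phi(y_1)\Delta'(y_2,y_3)(1-y_4^2)$. In the notation of 4.4, $f_{x'}$ is the average over $W$ of $(t_0-t_2)N$, where
$$\begin{aligned}N={}&(t_0+t_2+t_4)Q_{00}-(t_1+t_3)Q_{10}+t_2Q_{11}\\
={}&t_0^3-2t_0t_1^2+2t_1^2t_2-2t_0t_2^2+t_0t_1t_3+2t_1t_2t_3-t_0t_3^2-2t_1^2t_4\\
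&-2t_2t_3^2+2t_2^2t_4+2t_1t_3t_4+t_0t_1t_5-t_0t_4^2-2t_1t_2t_5+t_0t_3t_5.\end{aligned}$$
Moving these thirty terms to the dominant chamber, we get
$$\begin{aligned}f_{x'}={}&[0]-2[1]-[2]+4[3]-2[4]-[5]+2[6]+[7]-4[9]-[9']+[11]+2[12]\\&+3[13]+2[13']-2[14]-5[15]-[16]+[17]+2[17']+[18]-[19].\end{aligned}$$
This is the sum of the ten $F_{pq}$. So $x,x'$ is a coincidence, and the implication (i)$\Rightarrow$(ii) of 0.4 is established.

**4.6.** From now on $G$ is as in 0.4(ii). We claim:

(a) *The type of $x$ determines its birational sheet up to central translation.*

If $d=1$, then $s\in Z_GZ_M^0$. If $d=2$, then $s$ lies in the nontrivial coset of $Z_GZ_M^0$ in $Z_M$, since otherwise $M=L$. The only other possibility is $d=3$, with $M$ of type $A_2$ in $G_2$ or $3A_2$ in $E_6$. There $O=0$, and $x$ lies in the semisimple class attached to the unique vertex with mark $3$. This gives (a).

It remains to show that $m_C$ determines the type. If $M$ is a Levi subgroup of $G$, then by 4.1(a) and 2.3(a), $m_C$ is the multiplicity function of an adjoint orbit of type $(M,O)$. So Theorem 0.2 gives:

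(b) *Two types whose groups $M$ are Levi subgroups of $G$ are equal if they give the same $m_C$.*

This settles type $A_n$. In the other cases we use the fact that $m_C$ determines $b(x)$, by 3.4. We also use the following facts on birationally rigid orbits [Na09], [Fu10]. In type $A$ such an orbit is zero. In types $B,C,D$, consecutive parts of its partition, padded with zeros, differ by at most $1$. In type $E_6$ it is rigid.

**4.7.** Let $G=Sp_{2n}$ with $2\le n\le4$; this includes $B_2$. Then $M$ is a product of groups $GL_r$ and at most two groups $Sp_{2r}$, with $\sum r=n$. On a factor $Sp_{2r}$ the orbit has partition $(2^{r-i},1^{2i})$ with $1\le i\le r$. For a factor $GL_r$ we set $i=0$. The type is determined by the multiset of pairs $(r,i)$.

The coordinate ring of the orbit $(2^{r-i},1^{2i})$ is the sum of the simple modules of highest weight $2\mu$, where $\mu$ runs over the partitions with at most $r-i$ parts [Co10]. Together with 4.1(a), this gives
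$$\sum_jm_C(\Lambda^{2j}\mathbf C^{2n})\,v^j=\prod(1+v+\dots+v^r),\qquad m_C(\mathfrak g)=\#\{\text{factors with }i\ne r\},$$
$$b(x)=\sum\Big(\tbinom r2+\tbinom{i+1}2\Big).$$
The first formula determines the multiset of the $r$, so the third determines $\sum\binom{i+1}2$. At most two of the $i$ are nonzero, and their sum is at most $4$. The only ambiguity is therefore between $\{3\}$ and $\{2,2\}$, and it is removed by knowing the $r$. So the multiset of the $i$ is known.

If all $r$ are equal, we are done. Otherwise the $r$ are $(2,1)$, $(3,1)$ or $(2,1,1)$. If some $i$ is $\ge2$, it belongs to the largest factor. If not, $m_C(\mathfrak g)$ tells us how many factors have $(r,i)=(1,1)$. In either case the type is determined.

**4.8.** Let $G$ be of type $G_2$, $B_3$, $D_4$, $D_5$ or $E_6$. Put $b=b(x)$ and $m=m_C(\mathfrak g)$. By 4.1(a), $m=\dim Z_M$ if $O=0$. If $O\ne0$, then $m>\dim Z_M$, since an element of $O$ is fixed by its own centralizer.

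The groups $M$ which are not Levi subgroups of $G$ are listed below. All their simple factors have type $A$, so $O=0$.

| $G$ | $M$ and $(b,m)$ |
|---|---|
| $G_2$ | $A_2$ $(3,0)$; $A_1+\tilde A_1$ $(2,0)$ |
| $B_3$ | $A_3$ $(6,0)$; $2A_1+\tilde A_1$ $(3,0)$; $2A_1$ $(2,1)$ |
| $D_4$ | $4A_1$ $(4,0)$ |
| $D_5$ | $A_3+2A_1$ $(8,0)$; $4A_1$ $(4,1)$ |
| $E_6$ | $A_5+A_1$ $(16,0)$; $3A_2$ $(9,0)$; $A_3+2A_1$ $(8,1)$; $4A_1$ $(4,2)$ |

The entries in a row have distinct $(b,m)$. By 4.6(b), it remains to separate them from the types $(M',O')$ in which $M'$ is a Levi subgroup. If $m=0$, the only such type is $(G,0)$, and its $b$ is larger. Four entries have $m>0$.

Suppose first that $O'\ne0$, so that $\dim Z_{M'}<m$. Then $M'=G$, or else $m=2$ and $M'$ has type $D_5$ in $E_6$. By the facts in 4.6, a nonzero birationally rigid orbit has $b=5$ in $B_3$, has $b\in\{13,10,8\}$ in $D_5$, and has $b\in\{25,16,9\}$ in $E_6$. None of these matches the entry in question.

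Suppose now that $O'=0$. Then $\dim Z_{M'}=m$ and $M'$ has $b$ positive roots. For $m=1$ the possible numbers of positive roots are $4,3,2$ in $B_3$; $12,10,7,5$ in $D_5$; and $20,15,11,7$ in $E_6$. For $m=2$ in $E_6$ they are $12,10,7,6,5$.

The only match is in $B_3$, where $M$ and $M'$ have images $SO_4\times SO_2$ and $GL_2\times SO_3$ in $SO_7$. The first fixes a nonzero vector in $\mathbf C^7$ and the second does not. So $m_C$ determines the type in all cases. Together with 4.6(a), this completes the proof of Theorem 0.4.
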